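\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{\bf A short proof of the Horsley--Hoyte theorem on\\ odd cycle systems with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every odd $m\geq 3$, Horsley and Hoyte determined when the complete graph of order $v$ with a hole of size $u$ can be decomposed into $m$-cycles, provided that $u\geq m-2$ and $v-u\geq m+1$. We give a much shorter proof of their theorem. We first decompose the graph into subgraphs that have $m$ edges and even degrees, and then turn these into cycles two at a time by switching edges. The switches are arranged so that every possible outcome of the last one is a success. One argument covers all $m\geq 7$, and no exceptional cases are left to a computer.
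\end{abstract}

\section{Introduction}

A \emph{decomposition} of a graph is a partition of its edges into subgraphs, and it is an \emph{$m$-cycle decomposition} if all of these subgraphs are cycles of length $m$. An $m$-cycle decomposition of $K_v$ is called an \emph{$m$-cycle system} of order $v$. Deleting from $K_v$ all edges inside a set of $u$ vertices, called the \emph{hole}, gives the graph $K_v-K_u$. A system of order $u$ extends to one of order $v$ precisely when $K_v-K_u$ has an $m$-cycle decomposition.

Doyen and Wilson \cite{DW} settled this embedding problem for $m=3$, and results for larger odd $m$ followed in \cite{BR5,BRm,BRS}. For holes of arbitrary size, the existence of an $m$-cycle decomposition of $K_v-K_u$ was determined for $m=3$ in \cite{MR}, for $m=5$ in \cite{BHR} and for $m=7$ in \cite{BRS}. Horsley \cite{H} treated even $m$ when $u\geq m+1$ and $v-u\geq m$. Horsley and Hoyte then proved the following theorem, and deduced from it a solution of the embedding problem for each odd $m$ with finitely many possible exceptions.

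\begin{theorem}[\cite{HH}]\label{Main}
Let $m\geq 3$ be odd, and let $u$ and $v$ be integers with $u\geq m-2$ and $v-u\geq m+1$. Then $K_v-K_u$ has an $m$-cycle decomposition if and only if
\begin{itemize}
\item[(i)] $u$ and $v$ are odd;
\item[(ii)] $m$ divides $\binom v2-\binom u2$; and
\item[(iii)] $v\geq \frac{u(m+1)}{m-1}+1$.
\end{itemize}
\end{theorem}

The proof in \cite{HH} starts from a decomposition containing many short cycles and merges them, using the switching method of Bryant, Horsley and Maenhaut \cite{BHM}. The merging requires a long induction over chains and rings of cycles. The starting decomposition uses results on complete bipartite graphs from \cite{CFH,H} and has a separate construction for $m=9$. Eight further cases are solved by computer. A later paper of the same authors \cite{HH2} allows cycles of mixed lengths when all lengths are at most $\min(u,v-u)$, and builds on the merging lemmas of \cite{HH}. We know of no proof of Theorem~\ref{Main} that avoids these lemmas.

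Our purpose is to give a short proof. We keep the overall plan of \cite{HH}, including the idea of repacking $2m$ edges at a time, just two of which avoid the hole. There are two main changes.

First, a switch has several possible outcomes that we cannot choose between, and the induction in \cite{HH} is needed to recover from the unfavourable one. We arrange the $2m$ edges as two paths that end by running along the two equal halves of a cycle. Then \emph{every} outcome gives two $m$-cycles, however often the paths meet earlier (Lemma~\ref{Close}). When the edges form two cycles with one common vertex, and one of these cycles has length $4$, this effect already appears as the last step of an iteration in \cite{H,HH}. Using it in general removes the induction and the rings altogether.

Second, our starting decomposition consists of graphs with $m$ edges that need only have even degrees. Such graphs can be assembled inside copies of $K_{2,v-u}$ by one construction for all $m\geq 7$.

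We rely on two external results, both also used in \cite{HH}: the theorem of Bryant, Horsley and Pettersson on complete graphs, and the cases $m\in\{3,5\}$. They are stated in Section~\ref{Prelim}, where we also prove the switching lemma. Sections~\ref{Chains} and \ref{Merging} lead to Lemma~\ref{Merge}, which produces two $m$-cycles at a time. Section~\ref{Base} constructs the starting decomposition, and Section~\ref{Proof} completes the proof.

\section{Notation and preliminary results}\label{Prelim}

\begin{theorem}[\cite{BHP}]\label{Complete}
If $w$ is even and $m_1,\ldots,m_s$ are integers in $\{3,\ldots,w\}$ with sum $\binom w2-\frac w2$, then $K_w$ has a decomposition into a perfect matching and cycles of lengths $m_1,\ldots,m_s$.
\end{theorem}

\begin{theorem}[\cite{MR,BHR}]\label{Small}
Theorem~\ref{Main} holds for $m=3$ and for $m=5$.
\end{theorem}

Until the end of Section~\ref{Base} we assume that
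\[
m\geq 7 \text{ is odd},\qquad u\geq m-2 \text{ is odd},\qquad w=v-u\geq m+1 \text{ is even}.
\]
Let $G=K_v-K_u$, let $U$ be the hole, and let $W$ be the set of the other $w$ vertices. Our terminology largely follows \cite{HH}. An edge is \emph{pure} if both its ends are in $W$, and is a \emph{cross} edge otherwise. Two vertices are \emph{twins} if both are in $U$ or both are in $W$. We identify subgraphs with their edge sets, so they have no isolated vertices, and we write $|H|$ for the number of edges of $H$. Paths are written in square brackets and cycles in round brackets.

A graph is \emph{even} if all its degrees are even; in particular, $G$ is even. A path with an even number of cross edges joins twins. Every even subgraph of $G$ has an even number of cross edges, so its size has the same parity as its number of pure edges.

A \emph{packing} is a set of edge-disjoint even subgraphs of $G$, not necessarily cycles. Its \emph{leave} is the even graph formed by the unused edges. A \emph{repacking} is a packing obtained by replacing each member by a graph with the same numbers of pure and cross edges, in such a way that cycles are replaced by cycles. When a packing with leave $L$ has a repacking with leave $L'$, we say that $L$ can be \emph{changed} into $L'$. Changes can be composed, and they preserve the numbers of pure and cross edges in the leave.

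The next lemma is the switching method of \cite{BHM}; see also \cite[Lemma 2.1]{H}. We include its short proof.

\begin{lemma}\label{Switch}
Let $L$ be the leave of a packing, let $\alpha$ and $\beta$ be twins, and let $\pi$ be the transposition $(\alpha\,\beta)$. The edges of $L$ with exactly one end in $\{\alpha,\beta\}$ can be partitioned into pairs so that, for any one pair $\{e,f\}$, we can change $L$ by replacing $e$ and $f$ with $\pi(e)$ and $\pi(f)$. If $e$ and $\pi(e)$ are distinct edges of $L$, then they form a pair.
\end{lemma}

\begin{proof}
Let $S$ be the set of edges of $G$ with exactly one end in $\{\alpha,\beta\}$. The sets $\{e,\pi(e)\}$ form a perfect matching $M_1$ on $S$. Each member $H$ of the packing has an even number of edges in $S$, and we match these among themselves. If $H$ is a cycle through both $\alpha$ and $\beta$, we match the two end edges of each $\alpha$--$\beta$ path in $H$ that is not a single edge. Otherwise we match arbitrarily. This gives a matching $M_2$ that covers exactly the elements of $S$ outside $L$.

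The path components of $M_1\cup M_2$ pair up the edges of $L$ in $S$, and the last assertion of the lemma is clear. Take one such path and replace every edge of $G$ that lies on it by its image under $\pi$, in whichever graph contains that edge. These edges are permuted by $\pi$, so we still have a decomposition of $G$. In $L$, only the two ends of the path are replaced. In a member $H$ of the packing, edges are replaced in $M_2$-pairs, so $H$ stays even and keeps its numbers of pure and cross edges. If $H$ is a cycle, then replacing a pair applies $\pi$ either to all of $H$ or to one of its two $\alpha$--$\beta$ paths, so $H$ stays a cycle.
\end{proof}

We call this operation the \emph{$(\alpha,\beta)$-switch} with \emph{origin} $e$ and \emph{terminus} $f$. We may choose the origin, but we have no control over the terminus.

\section{Packings whose leaves are 2-chains}\label{Chains}

A \emph{$2$-chain} is the union of two cycles, called its \emph{loops}, that have exactly one common vertex, called its \emph{link}. The aim of this section is Lemma~\ref{TwoChain}, which deals with leaves of this form. The following notion is used both here and in Section~\ref{Merging}.

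\begin{definition}
A \emph{halving} of a subgraph of $G$ is a decomposition of it into two paths $X=X_1X_2$ and $Y=Y_1Y_2$ such that
\begin{itemize}
\item $|X|=|Y|$, and each of $X$ and $Y$ has exactly one pure edge;
\item for some distinct vertices $\alpha,c,\beta$, the subpaths $X_1$ and $Y_1$ run from $\alpha$ to $c$, and the subpaths $X_2$ and $Y_2$ run from $c$ to $\beta$; and
\item $X_2\cup Y_2$ is a cycle that meets $X_1\cup Y_1$ only in $c$.
\end{itemize}
The halving is \emph{balanced} if $|X_2|=|Y_2|$.
\end{definition}

We use this notation for every halving. Note that $X_1$ and $Y_1$ may have many common vertices.

\begin{lemma}\label{Close}
Suppose that the leave $L$ has $2m$ edges and has a halving, and let $\pi=(\alpha\,\beta)$. Then $L$ can be changed either into an edge-disjoint union of two $m$-cycles, or into the union of the two cycles
\begin{equation}\label{Other}
\pi(X_1)\cup Y_2 \qquad\text{and}\qquad Y_1\cup\pi(X_2).
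\end{equation}
In particular, if the halving is balanced, then $L$ can be changed into an edge-disjoint union of two $m$-cycles.
\end{lemma}

\begin{proof}
The path $X$ has $m-1$ cross edges, so $\alpha$ and $\beta$ are twins. The only edges of $L$ at these vertices are the end edges of $X$ and $Y$. Perform the $(\alpha,\beta)$-switch whose origin is the first edge of $X$. If the terminus is an end edge of $Y$, then $X$ and $Y$ each close up into an $m$-cycle (compare \cite[Lemma 2.2]{H}). If it is the last edge of $X$, then the new leave is $\pi(X)\cup Y$, which is the union of the graphs in \eqref{Other}. These are cycles because $X_2\cup Y_2$ meets $X_1\cup Y_1$ only in $c$. If the halving is balanced, then both have length $m$.
\end{proof}

When $L$ is a $2$-chain, the cycles in \eqref{Other} form another $2$-chain with the same link. We next show how to find halvings of $2$-chains. The switch used in part (ii) is taken from \cite[Section 3]{HH}.

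\begin{lemma}\label{Halve}
Suppose that a component $F$ of the leave is a $2$-chain with exactly two pure edges.
\begin{itemize}
\item[(i)] If the pure edges are in different loops, then $F$ has a halving in which they lie on $X_1$ and $Y_2$.
\item[(ii)] If they are in the same loop, then $F$ can be changed, without altering the other components, into a $2$-chain with a halving in which they lie on $X_1$ and $Y_1$, and in which $|X_1|-|Y_1|\in\{0,2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be the link.

\noindent{\bf Proof of (i).} Each loop has odd length. It can therefore be cut, at $c$ and one other vertex, into two paths whose lengths differ by one, with the pure edge on the longer path. Let $X_1$ and $Y_2$ be the longer paths in the two loops, and let $Y_1$ and $X_2$ be the respective shorter ones.

\noindent{\bf Proof of (ii).} Let $Q$ be the loop with the pure edges and let $P$ be the other loop. Both have even length. Cut $Q$, at $c$ and a vertex $\alpha$, into paths $X_1$ and $Y_1$ that each have one pure edge. Name them so that the even number $d=|X_1|-|Y_1|$ is non-negative.

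If $d\geq 4$, then we can decrease $d$ by $2$ or $4$ as follows. If the edge of $X_1$ at $\alpha$ is a cross edge, move $\alpha$ one step along $X_1$. Otherwise, since $|X_1|\geq 5$, the path $X_1$ leaves $c$ as $[c,z,c',x,\ldots]$ with $cz$ and $zc'$ cross edges. Thus $c$ and $c'$ are twins. Perform the $(c,c')$-switch with origin $c'x$. As $cz$ is paired with $c'z$, the terminus is an edge at $c$ in $Y_1$ or in $P$. In both cases $X_1$ is shortened to $[c,x,\ldots]$, and the path $[c,z,c']$ is inserted into $Y_1$ or $P$ respectively.

So we may assume that $d\in\{0,2\}$. Since $|P|\geq 4$ is even, we can cut $P$, at $c$ and a vertex $\beta$, into paths $X_2$ and $Y_2$ with $|Y_2|-|X_2|=d$.
\end{proof}

\begin{lemma}\label{TwoChain}
If the leave is a $2$-chain with $2m$ edges, exactly two of them pure, then it can be changed into an edge-disjoint union of two $m$-cycles.
\end{lemma}

\begin{proof}
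Whenever we apply Lemma~\ref{Close}, we may assume that the outcome is \eqref{Other}. Let $c$ be the link.

If the pure edges are in different loops, then Lemmas~\ref{Halve}(i) and \ref{Close} bring them into the same loop. So we may take a halving as in Lemma~\ref{Halve}(ii). If it is balanced, we are done. Otherwise $|X_1|-|Y_1|=2$, and Lemma~\ref{Close} gives loops of lengths $m+2$ and $m-2$, each with one pure edge.

Traverse each of these loops from $c$, in a direction that puts its pure edge among the first $\frac{m+3}2$ edges. For the shorter loop we can even put it among the first $\frac{m-1}{2}$. Let $X_1$ consist of the first $m-1$ edges of the longer loop and $Y_1$ of the other three. Let $Y_2$ consist of the first $m-3$ edges of the shorter loop and $X_2$ of the remaining one. This is a halving with the pure edges on $X_1$ and $Y_2$.

Now Lemma~\ref{Close} gives a loop of length $4$ with no pure edge and a loop of length $2m-4$. In the latter, the two pure edges lie within $\frac{m+3}2\leq m-2$ edges of $c$, in opposite directions. So cutting each loop at $c$ and at the vertex opposite $c$ gives a balanced halving, and Lemma~\ref{Close} completes the proof.
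\end{proof}

\section{Merging the components of a leave}\label{Merging}

We now extend Lemma~\ref{TwoChain} to all the leaves that we will need. The degree reduction in Step~1 below, and the idea in Step~3 of attaching cycles one by one at the end of two paths, come from \cite[Section 3]{H} and \cite[Section 5]{HH}.

\begin{lemma}\label{Merge}
Suppose that the leave $L$ has $2m$ edges, exactly two of them pure, and has a vertex of degree at least $4$. Then $L$ can be changed into an edge-disjoint union of two $m$-cycles, each with exactly one pure edge.
\end{lemma}

\begin{proof}
Every odd cycle has a pure edge, so it is enough to obtain two $m$-cycles. We write $L$ for the current leave throughout.

\noindent{\bf Step 1.} \emph{We make one component a $2$-chain and all the others cycles.}
Let $e_U$ and $e_W$ be the sums of $\frac12\deg_L(x)-1$ over the vertices $x$ of $L$ in $U$ and in $W$ respectively. By hypothesis $e_U+e_W\geq 1$. Counting ends of edges shows that $L$ has $m-1-e_U$ vertices in $U$ and $m+1-e_W$ vertices in $W$. If $e_U+e_W\geq 2$, then $e_U\geq 2$ or $e_W\geq 1$. Since $u\geq m-2$ and $w\geq m+1$, some vertex of degree at least $4$ then has a twin outside $L$. Any switch at these twins decreases $e_U+e_W$ by exactly one. We repeat this until $e_U+e_W=1$. Then one vertex has degree $4$ and all others have degree $2$, as required.

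Let $F$ be the $2$-chain and $c$ its link. Each cycle of $L$ has a cross edge, and so has vertices in both $U$ and $W$.

\noindent{\bf Step 2.} \emph{We bring both pure edges into $F$.}
Suppose that another component $C$ has a pure edge. Name the loops of $F$ as $P$ and $Q$ so that $Q$ has no pure edge. Choose a twin $b$ of $c$ on $C$, and perform a $(c,b)$-switch with origin in $P$.
\begin{itemize}
\item If the terminus is in $P$, then $P$ moves from $c$ to $b$ and forms a $2$-chain with $C$, while $Q$ becomes a separate component.
\item If it is in $Q$, then $P$ and $Q$ are spliced into one cycle, which forms a $2$-chain with $C$.
\item If it is in $C$, then $P$ and $C$ are spliced into one cycle, which forms a $2$-chain with $Q$.
\end{itemize}
In each case the conclusion of Step~1 still holds, and the new $2$-chain has more pure edges than the old one. After at most two such switches it has both.

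\noindent{\bf Step 3.} \emph{We attach the remaining cycles.}
By Lemma~\ref{Halve} we may assume that $F$ has a halving. We absorb the other components into $F$ one at a time, maintaining a halving. Each such component $C$ is a cycle with no pure edge, so $|C|$ is even. Choose a twin $b$ on $C$ of the end vertex $\beta$ of the halving, and perform a $(\beta,b)$-switch with origin in $C$.
\begin{itemize}
\item[(a)] If the terminus is in $C$, then $C$ moves from $b$ to $\beta$. Extend $X$ and $Y$ along the two halves of this cycle. The result is a balanced halving, in which the old $\beta$ plays the role of $c$.
\item[(b)] Otherwise a path of length $|C|$, with ends $\beta$ and $b$, is spliced into the cycle $X_2\cup Y_2$. Extend $X$ and $Y$ to the midpoint of this path. The result is a halving in which $X_2$ and $Y_2$ have each gained $\frac12|C|$ edges.
\end{itemize}
Outcome (b) takes balanced halvings to balanced halvings and $2$-chains to $2$-chains. So if (a) ever occurs, then the final leave has a balanced halving, and we apply Lemma~\ref{Close}. If it never occurs, then the final leave is a $2$-chain, and we apply Lemma~\ref{TwoChain}.
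\end{proof}

\section{Base decompositions}\label{Base}

Call an even subgraph of $G$ a \emph{pseudocycle} if it has $m$ edges, exactly one of which is pure. It need not be connected. In this section we decompose $G$ into pseudocycles and $m$-cycles.

For distinct $y,y'\in U$, the $2w$ edges at $y$ and $y'$ form a copy of $K_{2,w}$, which we call a \emph{layer}. Our constructions will always use those edges of a layer that meet some subset of $W$ of even size. The unused edges of the layer then decompose into $4$-cycles. The following lemma is a variant of a construction in \cite[Section 6]{HH}.

\begin{lemma}\label{Layer}
Let $C$ be a cycle with vertices in $W$. The union of $C$ and a layer can be decomposed into $4$-cycles with no pure edge and $|C|$ cycles with one pure edge each. The latter can be chosen to be
\begin{itemize}
\item[(i)] all triangles if $|C|$ is even, and all triangles except for one $5$-cycle if $|C|$ is odd; or
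\item[(ii)] all $5$-cycles, provided that $|C|\leq\frac w2$.
\end{itemize}
\end{lemma}

\begin{proof}
Subdivide some edges of $C$ with distinct vertices of $W\setminus V(C)$ so as to obtain a cycle of even length. For (i) subdivide at most one edge, and for (ii) subdivide every edge. Replace the successive edges of this even cycle by paths of length $2$ through $y$ and $y'$ alternately. Each edge of $C$ forms a triangle or a $5$-cycle with the path that now joins its ends. The rest of the layer decomposes into $4$-cycles.
\end{proof}

Condition (iii) of Theorem~\ref{Main} is equivalent to
\begin{equation}\label{Count}
uw\leq (m-1)\tbinom w2 .
\end{equation}

\begin{lemma}\label{BaseLemma}
If $m$ divides $|G|$ and \eqref{Count} holds, then $G$ has a decomposition into pseudocycles, $m$-cycles with all vertices in $W$, and at most one further $m$-cycle.
\end{lemma}

\begin{proof}
Let $h=\frac{m-1}2\geq 3$ and write $\frac{uw}{2}=hk+j$ with $0\leq j<h$. Let $\delta=0$ if $j=0$, and $\delta=1$ otherwise. We will construct $k$ pseudocycles, and the further $m$-cycle will take the remaining $2j$ cross edges.

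\noindent{\bf Step 1.} \emph{We decompose the pure edges.}
By \eqref{Count} we have $|G|/m\geq uw/(m-1)=k+j/h$, so the integer $t=|G|/m-k-\delta$ is non-negative. Put $n=k-\frac w2-\delta$. From $|G|=uw+\binom w2$ we obtain
\begin{equation}\label{Sum}
\tbinom w2-\tfrac w2=mt+n+\delta(m-2j+1).
\end{equation}

We check that $n\geq 3$. If $u\geq m$, then $k\geq w$ and $n\geq\frac w2-1\geq 3$. If $u=m-2$, then the divisibility of $|G|$ by $m$ says that $m$ divides $w(w-5)$. As neither $7$ nor $9$ divides $24$ or $50$, this forces $w\geq 12$. Also $k=w-\lceil\frac w{2h}\rceil\geq w-\lceil\frac w6\rceil$, so $n\geq\lfloor\frac w3\rfloor-1\geq 3$.

Let $\ell=w$ if $h$ is odd and $\ell=\frac w2$ if $h$ is even, and note that $\ell\geq 5$. Write $n$ as a sum of $p=\lceil n/\ell\rceil$ integers $n_1,\ldots,n_p$ in $\{3,\ldots,\ell\}$ as follows. Take all but the last equal to $\ell$. If the last is then $1$ or $2$, increase it by $2$ and decrease another by $2$. When $h$ is odd, at most one $n_i$ is odd.

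By \eqref{Sum} and Theorem~\ref{Complete}, the pure edges decompose into a perfect matching $I$ of $W$, $t$ cycles of length $m$, cycles $C_1,\ldots,C_p$ of lengths $n_1,\ldots,n_p$ and, if $j>0$, a cycle $C_0$ of length $m-2j+1$.

\noindent{\bf Step 2.} \emph{We distribute the edges of $I$ and of the cycles $C_i$.}
Fix $\infty\in U$ and pair up the other vertices of $U$ to obtain $\frac{u-1}2$ layers. Since $n\leq(\frac uh-1)\frac w2$, we have $p\leq\lceil\frac uh\rceil-1$. Moreover,
\[
\lceil\tfrac uh\rceil-1+\lfloor\tfrac h2\rfloor\leq\tfrac{u-1}2,
\]
because this holds for $u=2h-1$ and remains true when $u$ increases by $2$. So we can give each of $C_1,\ldots,C_p$ its own layer and keep at least $\lfloor\frac h2\rfloor$ \emph{spare} layers. We now build $k$ edge-disjoint even graphs, called \emph{cores}, each with exactly one pure edge. Below, $y$ and $y'$ always denote the hole vertices of the layer in use.

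\begin{itemize}
\item[(a)] Apply Lemma~\ref{Layer} to each of $C_1,\ldots,C_p$ and its layer, using part (i) if $h$ is odd and part (ii) if $h$ is even. The resulting $n$ triangles and $5$-cycles are cores.

\item[(b)] Suppose that $j>0$, and let $z_0z_j$ be an edge of $C_0$. At least $2j$ vertices of $W$ are not on $C_0$; choose distinct $z_1,\ldots,z_{j-1}$ among them. We form two trails $T$ and $T'$ from $z_0$ to $z_j$, each of length $2j$. For each odd $i<j$, take a new spare layer and any vertex $s\in W\setminus\{z_{i-1},z_i,z_{i+1}\}$, and put
\[
[z_{i-1},y,z_i,y',z_{i+1}]\ \text{ in }T,\qquad [z_{i-1},y',s,y,z_{i+1}]\ \text{ in }T'.
\]
If $j$ is odd, take one more spare layer $\Lambda$, and put $[z_{j-1},y,z_j]$ in $T$ and $[z_{j-1},y',z_j]$ in $T'$. Then $T$ is a path that meets $C_0$ only at its ends, so $T$ and $C_0-z_0z_j$ together form an $m$-cycle. This is the further $m$-cycle in the statement. The trail $T'$ and the edge $z_0z_j$ form a core $D$ with $2j+1$ edges.

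\item[(c)] If $h$ is odd, each edge $aa'$ of $I$ gives the core $(\infty,a,a')$. Suppose instead that $h$ is even, so that $j\equiv\frac w2\pmod 2$. If $j$ is even, let $\Lambda$ be a new spare layer. If $j$ is odd, keep the layer $\Lambda$ from (b), and let the edge of $I$ at $z_j$ form a triangular core with $\infty$. In both cases, split the remaining edges of $I$ into pairs $\{aa',bb'\}$, and for each pair use $\Lambda$ to form the cores
\[
(a,a',\infty,b,y)\qquad\text{and}\qquad (b,b',\infty,a,y').
\]
When $j$ is odd, name the ends of these edges so that $z_{j-1}$ is never $a$ or $b$. Then no edge of $\Lambda$ is used in both (b) and (c).
\end{itemize}
The number of spare layers used is $\lceil\frac j2\rceil$ if $h$ is odd and $\lfloor\frac j2\rfloor+1$ if $h$ is even. In both cases it is at most $\lfloor\frac h2\rfloor$, as required.

\noindent{\bf Step 3.} \emph{We enlarge the cores.}
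We now have $t+\delta$ cycles of length $m$ and $n+\delta+\frac w2=k$ cores. Each core has an odd number of edges, at most $m-2$. All unused edges lie in the layers, and they decompose into $4$-cycles. The cores and these $4$-cycles have $mk$ edges in total.

Call a core \emph{bad} if its size is not congruent to $m$ modulo $4$. The total of $mk$ edges shows that the number of bad cores is even. Apart from $D$, at most one core is bad: the $5$-cycle from an odd $C_i$ when $h$ is odd, or the triangle from (c) when $h$ is even. If no core is bad, then we share out the $4$-cycles so that each core grows to $m$ edges, and we are done.

Otherwise the bad cores are $D$ and one other core $D'$. Their union has at most $2m-4$ edges, and its size is congruent to $2m$ modulo $4$. In any layer that contains edges of $D$, the used edges meet at most $\max(4,\frac w2+1)<w$ vertices of $W$. Hence one of the $4$-cycles shares a hole vertex with $D$. Share out the $4$-cycles so that $D\cup D'$ receives this one and grows to $2m$ edges, while every other core grows to $m$ edges. Regard the graph with $2m$ edges as the leave of the packing formed by all the other graphs. It has two pure edges and a vertex of degree at least $4$, so Lemma~\ref{Merge} changes it into two pseudocycles. The repacking preserves the type of every other member, and the result follows.
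\end{proof}

\section{Proof of the main result}\label{Proof}

\begin{proof}[\bf Proof of Theorem~\ref{Main}.]
Suppose that an $m$-cycle decomposition exists. The degrees $v-u$ and $v-1$ are even, which gives (i), and counting edges gives (ii). Every odd cycle has a pure edge, so $uw+\binom w2\leq m\binom w2$. This is \eqref{Count}, and hence (iii) holds.

Conversely, suppose that (i)--(iii) hold. By Theorem~\ref{Small} we may assume that $m\geq 7$. Among the decompositions described in Lemma~\ref{BaseLemma}, choose one, $\mathcal D$, with as few members as possible that are not cycles. Suppose that some pseudocycle $H\in\mathcal D$ is not a cycle, and let $y$ be a vertex of $H$ in $U$.

The $m-1$ cross edges of $H$ cannot all meet $y$, since each of their $m-1$ ends in $W$ would then have to lie on the single pure edge of $H$. So $H$ contains at most $m-2$ of the $w\geq m+1$ edges at $y$. The members of $\mathcal D$ that are not pseudocycles contain at most two of these edges in total. Therefore $y$ lies in a second pseudocycle $H'\in\mathcal D$.

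The packing $\mathcal D\setminus\{H,H'\}$ has leave $H\cup H'$, in which $y$ has degree at least $4$. By Lemma~\ref{Merge}, this leave can be changed into two $m$-cycles with one pure edge each. Adding them to the repacking gives a decomposition of the kind described in Lemma~\ref{BaseLemma}. Repacking takes cycles to cycles, so this decomposition has fewer members that are not cycles, contrary to the choice of $\mathcal D$. Thus $\mathcal D$ is an $m$-cycle decomposition of $K_v-K_u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR} D. E. Bryant, D. G. Hoffman and C. A. Rodger, 5-cycle systems with holes, \emph{Des. Codes Cryptogr.} {\bf 8} (1996), 103--108.

\bibitem{BHM} D. Bryant, D. Horsley and B. Maenhaut, Decompositions into 2-regular subgraphs and equitable partial cycle decompositions, \emph{J. Combin. Theory Ser. B} {\bf 93} (2005), 67--72.

\bibitem{BHP} D. Bryant, D. Horsley and W. Pettersson, Cycle decompositions V: Complete graphs into cycles of arbitrary lengths, \emph{Proc. Lond. Math. Soc. (3)} {\bf 108} (2014), 1153--1192; see also arXiv:1204.3709.

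\bibitem{BR5} D. E. Bryant and C. A. Rodger, The Doyen--Wilson theorem extended to 5-cycles, \emph{J. Combin. Theory Ser. A} {\bf 68} (1994), 218--225.

\bibitem{BRm} D. E. Bryant and C. A. Rodger, On the Doyen--Wilson theorem for $m$-cycle systems, \emph{J. Combin. Des.} {\bf 2} (1994), 253--271.

\bibitem{BRS} D. E. Bryant, C. A. Rodger and E. R. Spicer, Embeddings of $m$-cycle systems and incomplete $m$-cycle systems: $m\leq 14$, \emph{Discrete Math.} {\bf 171} (1997), 55--75.

\bibitem{CFH} C.-C. Chou, C.-M. Fu and W.-C. Huang, Decomposition of $K_{m,n}$ into short cycles, \emph{Discrete Math.} {\bf 197/198} (1999), 195--203.

\bibitem{DW} J. Doyen and R. M. Wilson, Embeddings of Steiner triple systems, \emph{Discrete Math.} {\bf 5} (1973), 229--239.

\bibitem{H} D. Horsley, Decomposing various graphs into short even-length cycles, \emph{Ann. Comb.} {\bf 16} (2012), 571--589; arXiv:1204.3368.

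\bibitem{HH} D. Horsley and R. A. Hoyte, Doyen--Wilson results for odd length cycle systems, \emph{J. Combin. Des.} {\bf 24} (2016), 308--335; arXiv:1411.3785.

\bibitem{HH2} D. Horsley and R. A. Hoyte, Decomposing $K_{u+w}-K_u$ into cycles of various lengths, arXiv:1603.03908 (2016).

\bibitem{MR} E. Mendelsohn and A. Rosa, Embedding maximal packings of triples, \emph{Congr. Numer.} {\bf 40} (1983), 235--247.

\end{thebibliography}
\end{document}
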